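\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathrm D}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\LL}{\mathrm L}
\newcommand{\HH}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}[1]{\mathscr{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rep}{Rep}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
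\newtheorem*{defn}{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}

\title{A Direct Construction of the Left Adjoint of Derived Parabolic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Heyer's theorem that inflation and parabolic induction
have left adjoints on the unbounded derived categories of smooth mod $p$
representations. On suitable small compact open subgroups, the cohomology of an
inflated complex splits as in the Leray--Hirsch theorem. This gives the value of
the left adjoint on a family of generators, and the five lemma does the rest.
The proof uses neither Brown representability nor compact generation nor duality
in tensor triangulated categories.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The setting}
Let $k$ be a field of characteristic $p$, let $G$ be the group of rational points
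of a connected reductive group over a finite extension of $\Q_p$, and let $P=UM$
be a parabolic subgroup. Following Schneider \cite{Sch15}, one studies smooth
$k$-linear representations of $G$ through their unbounded derived category
$\D(G)$. Parabolic induction is exact, so it gives a functor
\[
i_M^G=\Ind_P^G\circ\Inf^M_P\colon \D(M)\longrightarrow\D(G).
\]
On the abelian categories its left adjoint is the Jacquet functor. There are not
enough projectives to derive that functor in the usual way, but Heyer
\cite{Hey23} proved that a left adjoint exists on the derived categories all the
same. The difficulty lies in the inflation functor, which he treats more
generally for $p$-adic monoids.

Heyer obtains the adjoint from the dual form of Brown representability, and so he
has to show that inflation preserves products, which cannot be computed termwise.
He reduces this to torsion-free compact groups, proves that their derived
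categories are rigidly-compactly generated and that derived invariants preserve
compact objects, and then applies the Grothendieck--Neeman duality of
Balmer--Dell'Ambrogio--Sanders \cite{BDS16}. Preservation of compact objects is
also the method of Kozio\l--P\'epin \cite[\S3.1]{KP25} for a variant at compact
level. Heyer--Mann \cite{HM24} have since placed inflation in an
$\infty$-categorical six-functor formalism on classifying stacks.

In this note we bypass products altogether, by choosing generators on which the
left adjoint can be written down.

\subsection{Main results}
Let $f\colon S\to T$ be an open surjective morphism of $p$-adic monoids, with
kernel $U$. The first statement is \cite[Thms.~3.2.3 and~4.1.1]{Hey23}.

\begin{thmintro}[Theorems~\ref{thm:main} and~\ref{thm:parabolic}]\label{thm:A}
Inflation $\Inf^T_S\colon\D(T)\to\D(S)$ has a left adjoint $\LL_U$. Consequently,
$i_M^G\colon\D(M)\to\D(G)$ has a left adjoint $\LL(U,-)$.
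\end{thmintro}

We prove it together with the following formula, which serves as the definition
of $\LL_U$ on generators.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:B}
There are arbitrarily small compact open subgroups $K\subseteq S$ such that
\[
\LL_U\bigl(\ind_K^S\one\bigr)\cong\bigoplus_{i=1}^r\ind_{f(K)}^T\one\,[n_i],
\]
where $n_1,\dots,n_r$ are the degrees of a homogeneous basis of
$\HH^*(K\cap U,k)$.
\end{thmintro}

Here is the idea. Start with a small compact open subgroup $K_0\subseteq S$ and
put $N=K_0\cap U$. The cohomology $\HH^*(N,k)$ is spanned by the classes of
finitely many cocycles. These cocycles are smooth vectors, so their common
stabilizer $K$ is open. For $K$ in place of $K_0$, the derived $N$-invariants of
an inflated complex $Y$ are just a finite direct sum of shifts of $Y$. By
Frobenius reciprocity, the right hand side in Theorem~\ref{thm:B} therefore
corepresents $\Hom_{\D(S)}(\ind_K^S\one,\Inf^T_S-)$. Replacing $K_0$ by $K$ costs
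nothing, because the representations $\ind_K^S\one$ still generate. Finally,
corepresentability passes to cones and direct sums, hence to all of $\D(S)$.

Apart from textbook homological algebra, the only input is the classical
finiteness of the cohomology of $N$, due to Lazard and Serre, which Heyer uses as
well. For parabolic induction even this is elementary
(Remark~\ref{rmk:unipotent}). No result of \cite{Hey23} is used. We do not revisit
the further study of $\LL_U$ in that article (positive monoids, admissibility,
the Satake homomorphism).

\subsection{Structure of the paper}
Section~\ref{sec:foundations} contains standard material, with proofs of the
formal lemmas we need. The splitting is established in \S\ref{subsec:compact},
and the adjoint of inflation is constructed in \S\ref{subsec:general}. Parabolic
induction is treated in \S\ref{sec:parabolic}.

\subsection{Acknowledgments}
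It is Heyer's insight that the theorem rests on the finiteness of $\HH^*(N,k)$,
and the identity \eqref{eq:invariants} below is a chain-level case of the
projection formula in \cite[\S3.1]{Hey23}. His introduction also mentions an
earlier, more technical proof which compares Hochschild--Serre spectral sequences
for shrinking subgroups; I have not seen that proof. Our splitting imitates the
Leray--Hirsch theorem of topology. Its hypothesis is supplied by the familiar
principle that a cohomology class of a closed subgroup extends to some open
subgroup, cf.\ \cite[Ch.~I, Prop.~8]{Ser97}. A different splitting, at
hyperspecial level and under restrictions on $p$ and the base field, is proved in
\cite{KP25}; there the existence of the adjoint is an input.
Lemma~\ref{lem:localizing} is folklore, in the spirit of Deligne's partially
defined derived functors \cite[\S1.2]{Del73}. Lemma~\ref{lem:generation} is the
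telescope argument of B\"okstedt--Neeman \cite{BN93}, and
Lemma~\ref{lem:acyclic} is a form of \cite[Ch.~I, Cor.~5.3.$\gamma$]{Har66}.

\subsection{Notation and conventions}
The field $k$ has characteristic $p>0$, and $\one$ is the trivial representation.
Complexes are cochain complexes and may be unbounded. Tensor products are taken
over $k$ and totalized by direct sums. By the K\"unneth formula, tensoring with
any complex preserves quasi-isomorphisms. An exact functor and its termwise
extension to derived categories carry the same name.

\section{Foundations}\label{sec:foundations}
\subsection{About partially defined adjoints}
A full subcategory of a triangulated category with small direct sums is
\emph{localizing} if it is closed under isomorphisms, shifts in both directions,
cones and small direct sums.

\begin{lem}\label{lem:localizing}
Let $F\colon\cat D\to\cat C$ be a triangulated functor between triangulated
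categories with small direct sums. The objects $X\in\cat C$ for which
$\Hom_{\cat C}(X,F-)$ is corepresentable form a localizing subcategory
$\cat C_F$.
\end{lem}
\begin{proof}
Closure under isomorphisms and shifts is clear. If $A_i$ corepresents
$\Hom(X_i,F-)$, then $\bigoplus_iA_i$ corepresents $\Hom(\bigoplus_iX_i,F-)$.

Let $X_1\xrightarrow{u}X_2\to X_3\to X_1[1]$ be a distinguished triangle with
$X_1,X_2\in\cat C_F$. By the Yoneda lemma there are morphisms
$\eta_j\colon X_j\to FA_j$, for $j=1,2$, such that
\begin{equation}\label{eq:universal}
\Hom_{\cat D}(A_j,Y)\longrightarrow\Hom_{\cat C}(X_j,FY),\qquad
a\longmapsto F(a)\circ\eta_j,
\end{equation}
is bijective for all $Y$. In particular, there is $v\colon A_1\to A_2$ with
$F(v)\eta_1=\eta_2u$. Complete $v$ to a distinguished triangle
$A_1\to A_2\to A_3\to A_1[1]$. Its image under $F$ is distinguished, so some
$\eta_3\colon X_3\to FA_3$ makes $(\eta_1,\eta_2,\eta_3)$ a morphism of
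triangles. The maps \eqref{eq:universal}, for $j=1,2,3$ and all shifts of $Y$,
now form a morphism of long exact sequences. By the five lemma,
\eqref{eq:universal} is bijective for $j=3$.
\end{proof}

If $\cat C_F=\cat C$, then $F$ has a left adjoint, which sends $X$ to the
corepresenting object \cite[Thm.~1.5.3]{KS06}. An adjoint of a triangulated
functor is triangulated \cite[Lem.~5.3.6]{Nee01}.

\subsection{Smooth representations}\label{subsec:smooth}
As in \cite{Hey23}, open submonoids of locally profinite groups are called
\emph{locally profinite monoids}, and those of $p$-adic Lie groups are called
\emph{$p$-adic monoids}. Morphisms are required to be continuous. In a locally
profinite monoid $S$, the compact open subgroups form a neighborhood basis of
$1$. A $k[S]$-module is \emph{smooth} if each vector is fixed by one of them. The
smooth modules form an abelian category $\Rep_k(S)$, in which kernels and
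colimits are those of $k[S]$-modules.

Let $K\subseteq S$ be a compact open subgroup and $V\in\Rep_k(K)$. The module
$\ind_K^SV=k[S]\otimes_{k[K]}V$ is smooth: if an open subgroup $K'\subseteq K$
fixes $v$, then $K\cap sK's^{-1}$, formed in the ambient group, fixes
$s\otimes v$. Thus $\ind_K^S$ is left adjoint to $\Res^S_K$. It is exact, because
$S$ is a disjoint union of cosets $sK$, so that $k[S]$ is a free right
$k[K]$-module.

We have $\Hom_{\Rep_k(S)}(\ind_K^S\one,V)=V^K$. Hence, if $\mathcal K$ is any
neighborhood basis of $1$ consisting of compact open subgroups, every smooth
representation is a quotient of a direct sum of representations $\ind_K^S\one$
with $K\in\mathcal K$. In particular, $\Rep_k(S)$ is a Grothendieck category.

Now let $N$ be a closed subgroup of a profinite group $K$. We call
$V\in\Rep_k(K)$ \emph{$N$-acyclic} if $\HH^n(N,V)=0$ for all $n>0$. Direct sums
of $N$-acyclic representations are $N$-acyclic \cite[Ch.~I, Prop.~8]{Ser97}. An
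injective object $V$ of $\Rep_k(K)$ is $N$-acyclic, since it is a direct summand
of the coinduced module $C^\infty(K,V)$; see \cite[(1.3.6), (1.3.7)]{NSW08}.

\begin{defn}
A profinite group $N$ is \emph{cohomologically finite} if each $\HH^n(N,k)$ is
finite-dimensional and there is $d\ge0$ with $\HH^n(N,V)=0$ for all $n>d$ and all
$V\in\Rep_k(N)$.
\end{defn}

\begin{thm}[{Lazard \cite[V.2.5.8]{Laz65}, Serre \cite[Cor.~(1)]{Ser65}}]
\label{thm:lazard}
A torsion-free $p$-adic analytic pro-$p$ group is cohomologically finite.
\end{thm}

The sources state finite-dimensionality for $\F_p$, and
$\HH^n(N,k)=\HH^n(N,\F_p)\otimes_{\F_p}k$. We also recall that a $p$-adic Lie
group has arbitrarily small torsion-free open pro-$p$ subgroups, and that its
closed subgroups are $p$-adic Lie groups
\cite[Thm.~4.5, Cor.~8.34, Thm.~9.6]{DDMS99}.

\subsection{The derived category}
Write $\Ho(S)$ and $\D(S)$ for the homotopy category and the derived category of
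$\Rep_k(S)$. As for any Grothendieck category, $\D(S)$ has small direct sums,
which are computed termwise, and every complex has a quasi-isomorphism to a
K-injective complex with injective terms \cite[Tags 07D9, 079P]{Stacks}. Here $J$
is \emph{K-injective} if $\Hom_{\Ho(S)}(X,J)=0$ for all exact complexes $X$, and
then $\Hom_{\Ho(S)}(-,J)=\Hom_{\D(S)}(-,J)$.

An adjunction between two exact functors passes to the derived categories, since
its unit and counit can be applied termwise. This applies to
$\ind_K^S\dashv\Res^S_K$.

\begin{lem}\label{lem:generation}
Let $\mathcal K$ be a neighborhood basis of $1\in S$ consisting of compact open
subgroups. A localizing subcategory $\cat L\subseteq\D(S)$ which contains
$\ind_K^S\one$ for all $K\in\mathcal K$ is equal to $\D(S)$.
\end{lem}
\begin{proof}
If a complex $X$ is the union of subcomplexes $X_0\subseteq X_1\subseteq\dotsb$
lying in $\cat L$, then $X\in\cat L$, by the exact sequence
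\[
0\longrightarrow\bigoplus_nX_n\xrightarrow{1-\mathrm{shift}}\bigoplus_nX_n
\longrightarrow X\longrightarrow0.
\]
Every complex $X$ is the union of its canonical truncations $\tau^{\le n}X$, so
it suffices to treat $X$ bounded above. After passing to a left resolution
\cite[Tag 05T7]{Stacks}, we may also assume that each term of $X$ is a direct sum
of representations $\ind_K^S\one$ with $K\in\mathcal K$. The subcomplexes
$(0\to X^{-n}\to X^{-n+1}\to\dotsb)$ are bounded with terms in $\cat L$, hence lie
in $\cat L$, and their union is $X$.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $N$ be a cohomologically finite closed normal subgroup of a profinite group
$K$, and let $Z$ be a complex of $N$-acyclic objects of $\Rep_k(K)$. Then
inflation followed by the inclusion $Z^N\subseteq Z$ is a bijection
\[
\Hom_{\D(K/N)}(\one,Z^N)\xrightarrow{\ \cong\ }\Hom_{\D(K)}(\one,Z).
\]
\end{lem}
\begin{proof}
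Choose a quasi-isomorphism $Z\to J$ to a K-injective complex with injective
terms. Its cone $C$ is exact and has $N$-acyclic terms. Break $C$ into short
exact sequences $0\to B^n\to C^n\to B^{n+1}\to0$. With $d$ as in the definition
of cohomological finiteness, these give
\[
\HH^1(N,B^n)\cong\HH^2(N,B^{n-1})\cong\dots\cong\HH^{d+1}(N,B^{n-d})=0
\]
for all $n$. Hence $C^N$ is exact, so $Z^N\to J^N$ is a quasi-isomorphism, and we
may replace $Z$ by $J$. For every complex $X$ in $\Rep_k(K/N)$ we have
\[
\Hom_{\Ho(K/N)}(X,J^N)=\Hom_{\Ho(K)}\bigl(\Inf^{K/N}_KX,J\bigr).
\]
Taking $X$ exact shows that $J^N$ is K-injective. Taking $X=\one$ then gives the
claim.
\end{proof}

\section{The left adjoint of derived inflation}
\subsection{The compact case}\label{subsec:compact}
The next proposition is the heart of the proof.

\begin{prop}[Splitting on an open subgroup]\label{prop:splitting}
Let $N$ be a cohomologically finite closed normal subgroup of a profinite group
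$K_0$, and let $n_1,\dots,n_r$ be the degrees of a homogeneous basis of
$\HH^*(N,k)$. There are an open subgroup $K\subseteq K_0$ containing $N$ and an
isomorphism
\[
\Hom_{\D(K)}\bigl(\one,\Inf^{K/N}_KY\bigr)\cong
\bigoplus_{i=1}^r\Hom_{\D(K/N)}\bigl(\one[n_i],Y\bigr)
\]
which is natural in $Y\in\D(K/N)$.
\end{prop}
\begin{proof}
Let $\one\to I$ be an injective resolution in $\Rep_k(K_0)$. Its terms are
$N$-acyclic, so $I^N$ computes $\HH^*(N,k)$. Choose cocycles
$c_i\in(I^{n_i})^N$ representing the basis, and put
\[
K=\{g\in K_0\mid gc_i=c_i\text{ for }i=1,\dots,r\}.
\]
This subgroup contains $N$, and it is open because the $c_i$ are smooth vectors.
The span $E\cong\bigoplus_i\one[-n_i]$ of the $c_i$ is a subcomplex of $I^N$, and
the inclusion $E\to I^N$ is a quasi-isomorphism of complexes in $\Rep_k(K/N)$.

Let $Y$ be a complex in $\Rep_k(K/N)$; we omit inflation from the notation. As a
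representation of $N$, each $I^a\otimes Y^b$ is a direct sum of copies of $I^a$.
Therefore the terms of $I\otimes Y$ are $N$-acyclic, and
\begin{equation}\label{eq:invariants}
(I\otimes Y)^N=I^N\otimes Y.
\end{equation}
The maps $Y\to I\otimes Y$ and $E\otimes Y\to I^N\otimes Y$ are
quasi-isomorphisms. Using Lemma~\ref{lem:acyclic} in the second step, we get
\begin{align*}
\Hom_{\D(K)}(\one,Y)&\cong\Hom_{\D(K)}(\one,I\otimes Y)\\
&\cong\Hom_{\D(K/N)}(\one,I^N\otimes Y)\\
&\cong\Hom_{\D(K/N)}(\one,E\otimes Y)
\cong\bigoplus_{i=1}^r\Hom_{\D(K/N)}(\one[n_i],Y).
\end{align*}
Each step is natural for morphisms of complexes $Y\to Y'$. The composite is then
also natural for inverses of quasi-isomorphisms, hence on $\D(K/N)$.
\end{proof}

\begin{warning}
One cannot always take $K=K_0$. Let $K_0$ be the Heisenberg group over $\Z_p$ and
$N\cong\Z_p$ its center. For $K=K_0$ and $Y=\one[1]$, the left hand side has
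dimension $2$ and the right hand side has dimension $3$.
\end{warning}

\subsection{The general case}\label{subsec:general}
Let $f\colon S\to T$ be an open morphism of $p$-adic monoids, not necessarily
surjective. Put $U=f^{-1}(1)$, and let $\Inf^T_S$ be pullback along $f$.

\begin{thm}\label{thm:main}
The functor $\Inf^T_S\colon\D(T)\to\D(S)$ has a triangulated left adjoint
$\LL_U$. Every neighborhood of $1\in S$ contains a compact open subgroup $K$ with
\[
\LL_U\bigl(\ind_K^S\one\bigr)\cong\bigoplus_{i=1}^r\ind_{f(K)}^T\one\,[n_i],
\]
where $n_1,\dots,n_r$ are the degrees of a homogeneous basis of
$\HH^*(K\cap U,k)$.
\end{thm}
\begin{proof}
Given a neighborhood of $1$, choose a torsion-free open pro-$p$ subgroup $K_0$
inside it. The closed normal subgroup $N=K_0\cap U$ is cohomologically finite by
Theorem~\ref{thm:lazard}. Let $K\subseteq K_0$ be as in
Proposition~\ref{prop:splitting}. Then $K\cap U=N$, and $f$ identifies $K/N$ with
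the compact open subgroup $f(K)$ of $T$. Naturally in $Y\in\D(T)$, we have
\begin{align*}
\Hom_{\D(S)}\bigl(\ind_K^S\one,\Inf^T_SY\bigr)
&\cong\Hom_{\D(K)}\bigl(\one,\Inf^{f(K)}_K\Res^T_{f(K)}Y\bigr)\\
&\cong\bigoplus_{i=1}^r\Hom_{\D(f(K))}\bigl(\one[n_i],\Res^T_{f(K)}Y\bigr)\\
&\cong\Hom_{\D(T)}\Bigl(\bigoplus_{i=1}^r\ind_{f(K)}^T\one\,[n_i],\,Y\Bigr).
\end{align*}
By Lemma~\ref{lem:localizing}, the objects $X$ for which
$\Hom_{\D(S)}(X,\Inf^T_S-)$ is corepresentable form a localizing subcategory. We
have just seen that it contains $\ind_K^S\one$ for arbitrarily small $K$, so it
is all of $\D(S)$ by Lemma~\ref{lem:generation}. Thus $\LL_U$ exists and has the
stated values.
\end{proof}

The preservation of products, from which the adjoint is deduced in \cite{Hey23},
is now a consequence.

\begin{cor}\label{cor:RHom}
The functor $\Inf^T_S$ commutes with small products, and
\[
\RHom_{\Rep_k(T)}(\LL_UX,Y)\cong\RHom_{\Rep_k(S)}(X,\Inf^T_SY)
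\]
naturally in $X\in\D(S)$ and $Y\in\D(T)$.
\end{cor}
\begin{proof}
Right adjoints preserve products. The displayed map is obtained by applying the
exact functor $\Inf^T_S$ and precomposing with the unit. On $\HH^n$ it is the
adjunction bijection for $X$ and $Y[n]$.
\end{proof}

\begin{rmk}\label{rmk:general}
The analytic structure served only to find $K_0$. Theorem~\ref{thm:main} holds,
with the same proof, for every open morphism of locally profinite monoids such
that $K_0\cap U$ is cohomologically finite for arbitrarily small compact open
subgroups $K_0\subseteq S$. No condition on $T$ is needed.
\end{rmk}

\section{The left adjoint of derived parabolic induction}\label{sec:parabolic}
\subsection{Existence}
Let $G$ and $P=UM$ be as in the introduction.

\begin{thm}\label{thm:parabolic}
The functor $\LL(U,-)=\LL_U\circ\Res^G_P$ is left adjoint to
$i_M^G\colon\D(M)\to\D(G)$. Moreover,
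\[
\RHom_{\Rep_k(M)}\bigl(\LL(U,X),Y\bigr)\cong
\RHom_{\Rep_k(G)}\bigl(X,i_M^GY\bigr)
\]
naturally in $X\in\D(G)$ and $Y\in\D(M)$.
\end{thm}
\begin{proof}
The space $P\backslash G$ is compact, and $G\to P\backslash G$ has a continuous
section. Hence $\Ind_P^GV\cong C^\infty(P\backslash G,k)\otimes V$ as vector
spaces, naturally in $V$, so $\Ind_P^G$ is exact. Frobenius reciprocity
$\Res^G_P\dashv\Ind_P^G$ therefore passes to the derived categories. Compose it
with the adjunction $\LL_U\dashv\Inf^M_P$ which Theorem~\ref{thm:main} provides
for the open projection $P\to M$. The statement about $\RHom$ follows as in
Corollary~\ref{cor:RHom}.
\end{proof}

\begin{rmk}\label{rmk:unipotent}
Theorem~\ref{thm:lazard} can be avoided here. The unipotent group $U$ has a
finite subnormal series of closed subgroups with quotients $\Q_p$, so a compact
open subgroup $N\subseteq U$ has one with quotients $\Z_p$. For
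$V\in\Rep_k(\Z_p)$, the cohomology $\HH^*(\Z_p,V)$ is that of the two-term complex
$\gamma-1\colon V\to V$, where $\gamma$ is a topological generator. By induction
and the Hochschild--Serre spectral sequence, $N$ is cohomologically finite, and
Remark~\ref{rmk:general} applies.
\end{rmk}

\end{document}
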